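# A short proof of the Banchoff–Pohl inequality in Cartan–Hadamard manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoisington extended the Banchoff–Pohl inequality to immersed submanifolds of Cartan–Hadamard manifolds and determined the equality cases. We give a short proof of his full theorem, in every codimension and for every nonpositive upper curvature bound. We work in polar coordinates about one point of the submanifold. There the integrand is a normalized Jacobian of an inversion. Equality forces the inverted submanifold to be an affine plane, and rigidity follows.

## 1. Introduction

### The theorem

Let $H$ be a complete simply connected Riemannian $n$-manifold with sectional curvature at most $-\kappa^2$, where $\kappa\ge0$. Let $f:M\to H$ be a smooth immersion of a nonempty closed oriented $m$-manifold, $1\le m<n$. We do not assume that $M$ is connected or that $f$ is injective. Give $M$ the induced metric, and write $dx,dy$ for the volume forms of the two factors of $M\times M$.

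For $x,y\in M$ put
$$r=\operatorname{dist}(f(x),f(y)),\qquad s=\frac{\sinh \kappa r}{\kappa}\quad(s=r\text{ if }\kappa=0).$$
Thus $s\ge r$. When $r>0$, let $l(x,y)$ be the oriented geodesic from $f(x)$ through $f(y)$. Let $\sigma_1,\sigma_2\in[0,\pi/2]$ be its angles with $df(T_xM)$ and $df(T_yM)$.

The space of oriented geodesics carries a $2$-form $dI$. By definition, its pullback to the unit tangent bundle $\pi:UH\to H$ is $d\alpha$, where $\alpha_u(\xi)=\langle u,d\pi(\xi)\rangle$. Put
$$\Lambda=-\frac{(-1)^{m(m+1)/2}}{m!}\;l^*(dI)^m .$$

A *model ball* is an embedded totally geodesic submanifold isometric to a closed ball in the simply connected $(m+1)$-dimensional space of constant curvature $-\kappa^2$.

**Theorem** (Hoisington [7]). *The following integrals converge absolutely, and*
$$\iint_{M\times M}(s+mr)\,\Lambda\ \le\ \iint_{M\times M}s^{1-m}\,dx\,dy, \tag{A}$$
$$(m+1)\iint_{M\times M} r\,\Lambda\ \le\ \iint_{M\times M}\frac{s-(s-r)\sin\sigma_1\sin\sigma_2}{s^m}\,dx\,dy. \tag{B}$$
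*In each of (A) and (B), equality holds if and only if $f$ is an orientation-preserving covering of the suitably oriented boundary of a model ball.*

*If $m=n-1$ and $w(q)$ is the winding number of $f$ about $q$, then*
$$\iint_{M\times M}r\,\Lambda=|S^{n-1}|\int_H w^2 . \tag{C}$$

Inequality (A) is Theorems 1.3 and 1.3.B of [7]. Together, (B) and (C) give Theorems 1.1 and 1.1.B. In particular, for $\kappa=0$ they give
$$n\,|S^{n-1}|\int_Hw^2\le\iint_{M\times M}r^{2-n}\,dx\,dy,$$
with equality exactly for the boundary of a flat round ball, possibly with multiplicity.

### Previous work

Banchoff and Pohl [2], building on Pohl [10], proved the Euclidean case. Gysin [5] treated constant curvature, Howard [8] treated curves in surfaces, and Teufel [11] treated curves in dimension three. The only proof of the full theorem that I know is Hoisington's.

Chen, Ghomi and Wang [3] use related chord integrals to prove a different inequality, for hypersurfaces of constant mean curvature. The recent preprints [9, 1] on the generalized Cartan–Hadamard conjecture compare volume with area, rather than with a chord integral. None of these results is used here.

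### What is new

The contribution is the proof. It simplifies each of the three parts of the argument in [7].

1. **The inequalities.** We fix $x$ and apply Stokes' theorem on $M$ alone. This removes the secant space, which is a blow-up of $M\times M$, and the computations with connection forms. It also shows that (A) and (B) hold for each $x$ before integration in $x$.

2. **Winding numbers.** Identity (C) follows from Gauss's integral for $w$ and Stokes' theorem. No integration over the space of geodesics is needed.

3. **Equality.** This is the longest part of [7] and the main saving here. That proof analyzes equality in Rauch's theorem, computes second fundamental forms and Hessians at critical points, and treats curves by a separate surgery. It then constructs an antipodal map and a center, and solves an ODE for chord lengths. We replace these steps by formula (9), the differential of an inversion. One argument covers all $m$, $n$ and $\kappa$.

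The integration by parts and the angle estimate in Section 2 are one-variable forms of those in [2, 7]. Fixing one boundary point is in the spirit of Hélein's calibration proof of the planar isoperimetric inequality [6]. The symmetry of the Jacobian in Section 3 is classical [12, Lemma 5], and is also combined with a degree formula in [3]. The comparison map $L_p$ in Section 4 is standard; conformal versions of it appear in [9, 1].

We use only Rauch's inequality, Stokes' theorem, elementary degree theory and the Poincaré ball model.

## 2. The inequalities

For $p\in H$, write each $q\ne p$ as $q=\exp_p(ru)$. Here $r=r_p(q)=\operatorname{dist}(p,q)$, and $u=u_p(q)$ is a unit vector in the fixed Euclidean space $T_pH$. The Gauss lemma and Rauch's comparison theorem [4, Chapter 10] give
$$dr(\xi)^2+s^2\,|du(\xi)|^2\le|\xi|^2\qquad(\xi\in T_qH), \tag{1}$$
where $s$ is the same function of $r$ as before. This is the only curvature estimate we need.

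Finitely many coordinate patches on which $f$ is bi-Lipschitz cover $M$. Hence $\operatorname{vol}\{y:r_p(f(y))\le t\}\le Ct^m$, with $C$ independent of $p$ and $t$. So $\{r=0\}$ is a null set, and summing over dyadic values of $t$ gives
$$\sup_{x\in M}\int_M r^{1-m}\,dy<\infty. \tag{2}$$

Now fix $x\in M$, and put $p=f(x)$ and $P=df(T_xM)$. Choose an oriented orthonormal basis $e_1,\dots,e_m$ of $P$ and let $z_i=\langle u,e_i\rangle$. On $H\setminus\{p\}$ define
$$\omega=dz_1\wedge\dots\wedge dz_m,\qquad \eta=\sum_{i=1}^m(-1)^{i-1}z_i\,dz_1\wedge\dots\wedge\widehat{dz_i}\wedge\dots\wedge dz_m .$$
These forms do not depend on the oriented basis, and $d\eta=m\omega$. Define smooth functions $a(x,y)$ and $b(x,y)$ on $\{r>0\}$ by
$$f^*\omega=-a\,s^{-m}\,dy,\qquad f^*(dr\wedge\eta)=b\,s^{1-m}\,dy .$$

**Lemma.**

(i) $\Lambda=a\,s^{-m}\,dx\wedge dy$.

(ii) $|a|\le\sin\sigma_1\sin\sigma_2$ and $|b|\le\cos\sigma_1\cos\sigma_2$.

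(iii) For every $x$, $\displaystyle\ m\int_M r\,a\,s^{-m}\,dy=\int_M b\,s^{1-m}\,dy$.

*Proof.* (i) Extend the $e_i$ to a local oriented orthonormal frame on the first factor, with dual coframe $e_i^*$. The map $(x,y)\mapsto u_{f(x)}(f(y))$ lifts $l$ to $UH$ and pulls $\alpha$ back to $\sum z_ie_i^*$. So $l^*dI=d\sum z_ie_i^*$. Every term of this form has degree at least one in the first factor. Hence only the terms of degree exactly one contribute to its $m$th power:
$$l^*(dI)^m=\Big(\sum_i d_yz_i\wedge e_i^*\Big)^m=(-1)^{m(m+1)/2}\,m!\;dx\wedge f^*\omega .$$

(ii) At $f(y)$, the linear map $T=s\,du$ has norm at most $1$ by (1). It kills $\nabla r$, and its image is perpendicular to $u$. Choose orthonormal bases $e_i$ of $P$ and $\xi_i$ of $df(T_yM)$ with $e_i\perp u$ and $\xi_i\perp\nabla r$ for $i\ge2$. Put $t_{ij}=\langle e_i,T\xi_j\rangle$. Then
$$|a|=\big|\det(t_{ij})_{i,j\ge1}\big|,\qquad |b|=\cos\sigma_1\cos\sigma_2\,\big|\det(t_{ij})_{i,j\ge2}\big|,$$
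where an empty determinant is $1$. The $t_{ij}$ do not change if we replace $e_1$ and $\xi_1$ by their components perpendicular to $u$ and $\nabla r$. These components have lengths $\sin\sigma_1$ and $\sin\sigma_2$. Both bounds now follow from Hadamard's inequality $|\det\langle v_i,v'_j\rangle|\le\prod|v_i||v_i'|$.

(iii) We have $d(r\eta)=dr\wedge\eta+mr\omega$, so the claim is that $\int_Mf^*d(r\eta)=0$. Let $\chi$ be smooth, zero near $0$, and one on $[1,\infty)$. Apply Stokes' theorem on $M$ to $f^*(\chi(r/\varepsilon)\,r\eta)$. By (ii), each term of its derivative is $O(r^{1-m})$ uniformly in $\varepsilon$. The term containing $\chi'$ is supported in $\{r\le\varepsilon\}$. Let $\varepsilon\to0$, using (2) and dominated convergence. ∎

**Proof of (A) and (B).** The integrals converge absolutely by (i), (ii) and (2). By (i) and (iii), the right side minus the left side equals
$$\iint s^{1-m}(1-a-b)\,dx\,dy$$
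in (A), and
$$\iint s^{-m}\Big[r(1-a-b)+(s-r)\big(1-\sin\sigma_1\sin\sigma_2-b\big)\Big]dx\,dy$$
in (B). Both integrands are nonnegative, because (ii) gives
$$a+b\ \le\ \sin\sigma_1\sin\sigma_2+b\ \le\ \cos(\sigma_1-\sigma_2)\ \le\ 1 .$$
This proves both inequalities. ∎

By the same chain of inequalities and continuity, equality in either (A) or (B) is equivalent to
$$a+b=1\quad\text{whenever } r>0. \tag{3}$$

## 3. Winding numbers

Let $m=n-1$ and orient $H$. For $q\notin f(M)$, the winding number $w(q)$ is the degree of the map $u_q\circ f$ from $M$ to the unit sphere of $T_qH$.

We recall its standard properties. It vanishes outside a ball containing $f(M)$. It is bounded, since locally $f(M)$ consists of finitely many embedded sheets, each contributing a jump of $\pm1$. For every smooth $(n-1)$-form $\beta$ on $H$,
$$\int_Mf^*\beta=\int_Hw\,d\beta. \tag{4}$$
This is Stokes' theorem for a homotopy from a constant map to $f$, which covers almost every $q$ with signed multiplicity $w(q)$.

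**Proof of (C).** Let $j(p,q)$ be the product of the $n-1$ nonzero singular values of $du_p:T_qH\to T_pH$. By (1), $j\le r^{1-n}$. The pullback by $u_p$ of the volume form of the unit sphere is
$$\theta_p=j(p,\cdot)\,\iota_{\nabla r_p}dV,$$
where $dV$ is the volume form of $H$.

Since $u_p(q)=-\nabla r_q(p)$, for $\zeta\in T_pH$ and $\xi\in T_qH$ we have
$$\langle du_p(\xi),\zeta\rangle=-\partial_\zeta\partial_\xi\operatorname{dist}(p,q)=\langle du_q(\zeta),\xi\rangle .$$
So these two differentials are adjoint, and $j(p,q)=j(q,p)$.

Let $\nu_x$ be the unit normal for which $(\nu_x,e_1,\dots,e_m)$ is positively oriented, and put
$$k(x,q)=-j(f(x),q)\,\langle u_{f(x)}(q),\nu_x\rangle .$$
The degree formula and the symmetry of $j$ give Gauss's integral
$$|S^{n-1}|\,w(q)=\int_Mf^*\theta_q=\int_Mk(x,q)\,dx. \tag{5}$$

Now fix $x$ and let $p=f(x)$. Orthogonal projection from the unit sphere of $T_pH$ to $P$ has Jacobian $\langle u,\nu_x\rangle$, so $\omega=\langle u,\nu_x\rangle\,\theta_p$. Since $\omega$ is closed,
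$$d(r\omega)=dr\wedge\omega=-k(x,\cdot)\,dV .$$
Apply (4) to $\chi(r/\varepsilon)\,r\omega$ and let $\varepsilon\to0$ as before. The integrands on $H$ are uniformly $O(r^{1-n})$, which is locally integrable. We obtain
$$\int_M r\,a\,s^{-m}\,dy=\int_Hw(q)\,k(x,q)\,dV(q). \tag{6}$$
Integrate (6) over $x$. The left side becomes $\iint r\Lambda$. By Fubini's theorem and (5), the right side becomes $|S^{n-1}|\int_Hw^2$. ∎

## 4. Equality

We return to arbitrary $m<n$. With $p=f(x)$ as before, consider the $T_pH$-valued $1$-form
$$A=s\,du-u\,dr .$$
Since $du\perp u$, inequality (1) reads
$$|A\xi|^2=dr(\xi)^2+s^2|du(\xi)|^2\le|\xi|^2. \tag{7}$$
Moreover,
$$\bigwedge_{i=1}^m\langle A,e_i\rangle=\bigwedge_{i=1}^m(s\,dz_i-z_i\,dr)=s^m\omega-s^{m-1}dr\wedge\eta, \tag{8}$$
and this form pulls back to $-(a+b)\,dy$. So $-(a+b)$ is the determinant of $A|_{df(T_yM)}$ followed by orthogonal projection to $P$. Neither map increases lengths. The determinant is therefore $-1$ exactly when both maps preserve the lengths of the vectors concerned and the composite reverses orientation. Thus (3) is equivalent to the following condition.

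> **(E)** Whenever $f(x)\ne f(y)$, the map $A$ is an orientation-reversing isometry from $df(T_yM)$ onto $df(T_xM)$.

### Model balls give equality

Let $f$ be an orientation-preserving covering of $\partial D$, where $D$ is a model ball. Let $p\neq q$ be points of $\partial D$. Chords of $D$ are geodesics of $H$, so $A|_{T_qD}$ can be computed in constant curvature. There it sends $\nabla r$ to $-u$, and acts on $(\nabla r)^\perp$ by parallel transport along the chord.

Hence $A|_{T_qD}$ is the differential of the reflection in the perpendicular bisector of $p$ and $q$. This reflection fixes the center of $D$, so it preserves $\partial D$ and reverses its orientation. This proves (E).

### Equality gives a model ball

Put $\tau=\frac2\kappa\tanh\frac{\kappa r}2$, with $\tau=r$ if $\kappa=0$. Then
$$\frac{d\tau}{dr}=\frac\tau s=1-\frac{\kappa^2\tau^2}4 .$$
Equip $X_p=\{v\in T_pH:\kappa|v|<2\}$ with the metric $(1-\kappa^2|v|^2/4)^{-2}|dv|^2$. This is Euclidean space if $\kappa=0$, and the Poincaré ball of curvature $-\kappa^2$ otherwise. Define
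$$L_p:H\to X_p,\qquad L_p=\tau u,\quad L_p(p)=0 .$$
This map is $\exp_p^{-1}$ followed by the exponential map of $X_p$ at $0$. So it is a diffeomorphism, it preserves distances from $p$, and its differential at $p$ is the identity. It pulls the metric of $X_p$ back to $dr^2+s^2|du|^2=|A|^2$, so it is $1$-Lipschitz by (7).

Compose $L_p$ with the Euclidean inversion $v\mapsto v/|v|^2$. The result is $\Phi_p=u/\tau$, and
$$d\Phi_p=\frac{du}{\tau}-\frac{u\,dr}{\tau s}=\frac{A}{\tau s}. \tag{9}$$

Now assume (E).

**Step 1: $f(M)$ contains a sphere.** Fix $x$, with $p$ and $P$ as before, and let $N$ be a component of $M\setminus f^{-1}(p)$. By (E) and (9), the differential of $\Phi_p\circ f$ at each point of $N$ is an isomorphism onto $P$. So $\Phi_p\circ f$ maps $N$ onto an open subset of an affine plane $c+P$.

This subset is also closed. Indeed, suppose $y_i\in N$ and $\Phi_p(f(y_i))$ converges. Pass to a subsequence with $y_i\to y\in M$. Since $|\Phi_p|\to\infty$ at $p$, we have $f(y)\ne p$, and so $y\in N$.

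Thus $\Phi_p(f(N))=c+P$. This plane misses $0$, because $\Phi_p$ never vanishes. Inverting, we find that
$$S=L_p(f(N))\cup\{0\}\subset X_p$$
is a Euclidean round $m$-sphere tangent to $P$ at $0$. It lies in the linear subspace $P\oplus\mathbb Rc$, whose intersection with $X_p$ is totally geodesic. Euclidean spheres contained in a Poincaré ball are geodesic spheres. Hence $S$ bounds a model ball $B_p\subset X_p$.

**Step 2: this sphere is all of $f(M)$.** The set $\Sigma=L_p^{-1}(S)=f(N)\cup\{p\}$ is a smooth embedded sphere. Its tangent planes are the planes $df(T_yM)$ with $y\in N\cup\{x\}$.

Suppose some $p'=f(x')$ lies outside $\Sigma$. By (E) and (9), $\Phi_{p'}$ restricts to a local diffeomorphism from $\Sigma$ into an affine $m$-plane. This is impossible, since $\Sigma$ is compact. Therefore $f(M)=\Sigma$, and the local diffeomorphism $f:M\to\Sigma$ is a covering because $M$ is compact.

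Given $q\in\Sigma$, choose $x'$ with $f(x')\neq q$. By (E), every sheet over $q$ induces on $T_q\Sigma$ the orientation that $A$ carries to the opposite of that of $df(T_{x'}M)$. So the sheets agree, and $f$ preserves a suitable orientation of $\Sigma$.

**Step 3: filling in the ball.** Steps 1 and 2 apply to every $x$. So for every $p\in\Sigma$, the map $L_p:\Sigma\to\partial B_p$ is a diffeomorphism, and by (E) it is a Riemannian isometry. In particular, all the spheres $\partial B_p$ have the same volume, so all the balls $B_p$ have the same radius.

In a model ball of this radius, the length of a chord is a fixed function $h$ of the intrinsic distance between its endpoints in the boundary. Since $L_p$ preserves distances from $p$,
$$\operatorname{dist}(p,q)=\operatorname{dist}(L_pp,L_pq)=h\big(\operatorname{dist}_\Sigma(p,q)\big)\qquad\text{for all }p,q\in\Sigma .$$
Now fix one $p$. Applying this identity to an arbitrary pair $q,q'\in\Sigma$ gives
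$$\operatorname{dist}(L_pq,L_pq')=h\big(\operatorname{dist}_\Sigma(q,q')\big)=\operatorname{dist}(q,q').$$

So the $1$-Lipschitz map $L_p$ preserves the distance between the endpoints of the geodesic segment $[q,q']$. It must then map this segment isometrically onto the chord $[L_pq,L_pq']$. Hence $L_p^{-1}$ preserves distances along every chord of $B_p$.

Any two points of $B_p$ lie on a chord. Thus the smooth embedding $L_p^{-1}:B_p\to H$ preserves all distances, so it is isometric and totally geodesic. Its image is a model ball with boundary $\Sigma$. This completes the proof of the theorem. ∎
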